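\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\def\ZZ{{\bf Z}}
\def\QQ{{\bf Q}}
\def\PP{{\bf P}}
\def\HH{{\mathbb H}}
\def\OO{\mathcal O}
\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\EE{\mathcal E}
\def\VV{\mathcal V}
\def\LL{\mathcal L}
\def\Pc{\mathcal P}
\def\Cc{\mathcal C}
\newcommand\vb{\mathrm{vb}}

\title{Universality of multigraded cohomology tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which numerical functions are, up to a multiple, the Hilbert functions of the local cohomology modules of a multigraded module, or the cohomology table of a sheaf on a product of projective spaces. For vector bundles on one projective space, Eisenbud and Schreyer gave an answer that is combinatorial, effective and independent of the field.

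We show that no such answer exists for four factors or more. For every $n$, the cone of rank functions of arrangements of $n$ subspaces is a linear section of the cone of cohomology tables of coherent sheaves. On a product of projective lines, the same holds for vector bundles.

It follows that membership in these cones is undecidable, that they depend on the characteristic, and that they have finite dimensional sections which are not semialgebraic. The proof passes information in two directions, between cohomology tables and the relative positions of several flags in a vector space.
\end{abstract}

\maketitle

\noindent{\footnotesize Math.\ Sub.\ Class.: 13D45, 13D02, 14F06, 14M25, 05B35, 03D35.}

\section{Introduction.}

The graded components of local cohomology carry much of the numerical information on a graded module. Their vanishing defines Castelnuovo-Mumford regularity and bounds the degrees of syzygies. Their dimensions measure the difference between the Hilbert function and the Hilbert polynomial.

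Multigraded regularity was introduced by Hoffman and Wang \cite{HW04} and by Maclagan and Smith \cite{MlS04}. Botbol and Chardin \cite{BC17} defined it with respect to any finitely generated graded ideal $B$, and compared the supports of the modules $H^i_B(M)$ with those of Tor modules. Bruce, Cranton Heller and Sayrafi \cite{BCS26} characterized it, on products of projective spaces, in terms of truncations. These results give relations among the graded components of local cohomology. It is natural to ask for all the linear relations, that is, for a description of the cone spanned by the Hilbert functions of the $H^i_B(M)$.

\medskip

In the standard $\ZZ$-graded case this question belongs to Boij-S\"oderberg theory. Eisenbud and Schreyer \cite{ES09} proved that the cohomology table of a vector bundle on $\PP^n$ is a positive rational combination of tables of supernatural bundles, and that a greedy algorithm finds this combination. The cone of such tables therefore does not depend on the field, and its finite dimensional linear sections are polyhedral. Coherent sheaves are treated in \cite{ES10}, and local cohomology of modules of dimension at most two in \cite{DS21}.

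The problem of extending this theory to products of projective spaces and other toric varieties is discussed by Eisenbud and Erman \cite[\S 11]{EE17} and by Erman and Sam \cite{ErS16}. On $\PP^1\times\PP^1$, Solis \cite{So18} constructed the bundles with natural cohomology that Eisenbud and Schreyer had conjectured to exist. To our knowledge, the cone has not been described for any product with more than one factor.

\medskip

In this article we prove that there is no effective description as soon as there are four factors. Let $k$ be a field, $X:=\PP^{n_1}\times\cdots\times\PP^{n_r}$ with all $n_i\geq 1$, $R$ the $\ZZ^r$-graded coordinate ring of $X$ and $B$ its irrelevant ideal. The \textsl{cohomology table} of a coherent sheaf $\FF$ is the function
\[
(j,a)\mapsto h^j(\FF(a)):=\dim_k H^j(X,\FF(a)),\qquad j\in\ZZ,\ a\in\ZZ^r.
\]
If $\FF$ is the sheaf of a finitely generated module $M$, then $H^j(X,\FF(a))=H^{j+1}_B(M)_a$ for $j\geq 1$. Write $\Cc(X)$ for the set of non-negative rational multiples of tables of coherent sheaves, and $\Cc_\vb(X)$ for the same set for vector bundles. Taking direct sums shows that both are convex cones.

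The \textsl{rank function} of subspaces $U_1,\ldots,U_n$ of a finite dimensional $k$-vector space is $\rho(S):=\dim\sum_{i\in S}U_i$, for $S\subseteq[n]:=\{1,\ldots,n\}$. Our main result is Theorem \ref{ThmMain}. For $k$ infinite, $r\geq 4$ and any $n$, it gives an explicit injective linear map $\Gamma$ such that
\[
\Gamma(\rho)\ \mbox{is a cohomology table on }X\iff\rho\ \mbox{is the rank function of $n$ subspaces.}
\]
When $X=(\PP^1)^r$, the map can be chosen so that these are tables of vector bundles. The variety $X$ does not depend on $n$.

Thus every question on the dimensions of sums of subspaces is a question on vector bundles on $(\PP^1)^4$. In particular, none of the three features recalled above survives:
\begin{enumerate}
\item membership in the cone is undecidable, over any field (Corollary \ref{CorUndec});
\item the cone depends on the characteristic (Corollary \ref{CorChar});
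\item the cone has a finite dimensional linear section that is not polyhedral, and not even semialgebraic (Theorem \ref{ThmSemialg}).
\end{enumerate}

The following example shows how subspaces appear in a cohomology table.

\begin{exmp}
Take subspaces $U_1,\ldots,U_r$ of $V$, and the $r$ coordinate lines through a point $p$ of $(\PP^1)^r$. On the $i$-th line put the bundle $U_i\otimes\OO(-1)\oplus(V/U_i)\otimes\OO(-2)$. Identify the fibers at $p$ with $V$ and glue the bundles there, to obtain a sheaf $\FF$. If $a\in\{1,2\}^r$, then
\[
h^0(\FF(a))=\dim\bigcap_{a_i=1}U_i+\sum_{a_i=2}\dim U_i .
\]
So the table of $\FF$ records the dimensions of all intersections of the $U_i$.
\end{exmp}

Three things have to be added to this example. We must recover subspaces from an \textsl{arbitrary} sheaf with the same table. We must replace $\FF$ by a vector bundle whose whole table is known. Finally, we must keep the number of factors fixed while the number of subspaces grows.

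\medskip

The rest of the article consists of three sections. In Section 2 we extract a system of $r$ flags from the cohomology of a sheaf. In Section 3 we go in the opposite direction. Theorems \ref{ThmSheaf} and \ref{ThmBundle} identify the tables that lie in certain linear spaces with the intersection arrays of $r$ flags. In Section 4 we encode any subspace arrangement in four flags, and derive the main result and its consequences.

Several ideas come from earlier work. Describing a sheaf by a vector space with several filtrations goes back to Klyachko \cite{Kl90}; our sheaves are not assumed to be equivariant. Intersection arrays of flags were studied by Eriksson and Linusson \cite{EL00}. Billey and Vakil \cite{BV08} discovered that their realization spaces obey Murphy's law from four flags on. Theorem \ref{ThmFour} is a variant of this phenomenon, in a linear form that is compatible with taking multiples. The undecidability statement rests on a theorem of K\"uhne and Yashfe \cite{KY22}, and Section \ref{secSemialg} uses von Staudt's encoding of operators by subspaces, as in \cite{KPY23}.

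Our method does not reach products with two or three factors, and the case of $\PP^1\times\PP^1$ remains open (see Question \ref{QuesTwo}). All statements concern the cones themselves and not their closures.

\section{From cohomology to flags}

In this section we show that, under a vanishing hypothesis, one row of a cohomology table is the intersection array of a system of flags.

Throughout Sections 2 and 3 the field $k$ is infinite and $r\geq 2$. We fix an integer $T\geq 1$ and set $Q:=\{0,\ldots,T\}^r$. We write $e_i$ for the basis vectors of $\ZZ^r$, and $e_S:=\sum_{i\in S}e_i$. The element of $Q$ with $i$-th coordinate $t$ and all other coordinates $T$ is denoted by $\langle i,t\rangle$.

\begin{defn}
A \textsl{system of $r$ flags} is a finite dimensional $k$-vector space $V$ with subspaces
\[
V^i_0\subseteq V^i_1\subseteq\cdots\subseteq V^i_T=V,\qquad 1\leq i\leq r.
\]
It is \textsl{reduced} if $V^i_0=0$ for all $i$. For $a\in Q$ we set $V(a):=\bigcap_iV^i_{a_i}$. The \textsl{array} of the system is the function $a\mapsto\dim V(a)$.
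\end{defn}

Given non-zero linear forms $x_1,\ldots,x_r$, one on each factor of $X$, and $S\subseteq[r]$, let $D_S\subset X$ be the subvariety defined by the $x_i$ with $i\in S$.

\begin{lem}\label{LemFlags}
Let $\GG$ be a coherent sheaf on $X$ and $q\geq 0$. Assume that for every $S\subseteq[r]$ with one or two elements,
\begin{enumerate}
\item the forms $x_i$, $i\in S$, taken in increasing order, are a regular sequence on $\GG$;
\item $H^{q-1}(\GG(a)\otimes\OO_{D_S})=0$ for all $a\in Q$.
\end{enumerate}
Then $a\mapsto h^q(\GG(a))$ is, on $Q$, the array of a system of $r$ flags.
\end{lem}

\begin{proof}
Set $M_a:=H^q(\GG(a))$. By (1) and (2) for $S=\{i\}$, multiplication by $x_i$ is injective from $M_{a-e_i}$ to $M_a$, for $a\in Q$. These maps commute. We may therefore regard all the $M_a$, $a\in Q$, as subspaces of $V:=M_{(T,\ldots,T)}$, increasing with $a$.

Let $i\neq j$ and $a\in Q$ with $a_i,a_j\geq 1$. By (1), the Koszul complex of $x_i,x_j$ splits into two exact sequences
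\begin{gather*}
0\to\GG(a-e_i-e_j)\to\GG(a-e_i)\oplus\GG(a-e_j)\to\GG'\to 0,\\
0\to\GG'\to\GG(a)\to\GG(a)\otimes\OO_{D_{\{i,j\}}}\to 0.
\end{gather*}
By (2), the map $H^q(\GG')\to M_a$ is injective. Hence
\begin{equation}\label{eqSquare}
M_{a-e_i}\cap M_{a-e_j}=M_{a-e_i-e_j}.
\end{equation}

Set $V^i_t:=M_{\langle i,t\rangle}$. We claim that $M_a\cap V^i_{a_i-1}=M_{a-e_i}$ whenever $a_i\geq 1$, and we argue by descending induction on $\sum_ja_j$. The claim is clear if $a_j=T$ for all $j\neq i$. Otherwise choose $j\neq i$ with $a_j<T$. The claim for $a+e_j$ and \eqref{eqSquare} give
\[
M_a\cap V^i_{a_i-1}=M_a\cap M_{a+e_j-e_i}=M_{a-e_i}.
\]
Lowering the coordinates of $(T,\ldots,T)$ one unit at a time, we conclude that $M_a=\bigcap_iV^i_{a_i}$ for all $a\in Q$.
\end{proof}

\begin{rem}\label{RemH0}
For $q=0$ the lemma applies to every coherent sheaf. Indeed, (2) is then empty. For (1), choose successively $x_j$ not vanishing at any associated point of $\GG$, nor of the sheaves $\GG/x_i\GG$ with $i<j$. This is possible because $k$ is infinite.
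\end{rem}

The rows that we will meet differ from an array by a sum of functions of one variable. The next lemma removes such a term.

\begin{lem}\label{LemSplit}
Let $d$ be a function on $Q$ such that $d(a)=0$ whenever some $a_i$ is zero. Let $g_1,\ldots,g_r$ be functions on $\{0,\ldots,T\}$ with $g_i(0)=0$. If $d(a)+\sum_ig_i(a_i)$ is the array of a system of flags, then $d$ is the array of a reduced system of flags.
\end{lem}

\begin{proof}
Let $(W,W^i_t)$ be the given system and set $A_i:=W(Te_i)=\bigcap_{j\neq i}W^j_0$. As $r\geq 2$, the space $A_i\cap W^i_t=W(te_i)$ has dimension $g_i(t)$. In particular $A_i\cap W^i_0=0$. Since $A_j\subseteq W^i_0$ for $j\neq i$, the sum $A:=\sum_iA_i$ is direct.

Put $V:=W/A$ and let $V^i_t$ be the image of $W^i_t$. We show that $W(a)\to V(a)$ is onto. Let $w\in W$ represent an element of $V(a)$. For each $i$ one has $w\in W^i_{a_i}+A=W^i_{a_i}+A_i$, so that $w-\alpha_i\in W^i_{a_i}$ for some $\alpha_i\in A_i$. Then $w-\sum_j\alpha_j$ lies in $W(a)$.

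An element $\sum_j\alpha_j$ of $A$ lies in $W^i_{a_i}$ if and only if $\alpha_i$ does. The kernel of $W(a)\to V(a)$ is therefore $\bigoplus_i(A_i\cap W^i_{a_i})$, of dimension $\sum_ig_i(a_i)$. Hence $\dim V(a)=d(a)$. Taking $a=\langle i,0\rangle$ shows that the system is reduced.
\end{proof}

\section{From flags to cohomology}

We now attach to a reduced system of flags a sheaf, and then a vector bundle, whose entire table is a linear function of the array. Together with Section 2, this gives two exact realization criteria.

Let $\mathcal D$ be the vector space of functions $d:Q\to\QQ$ that vanish at every point having a zero coordinate. We extend $d\in\mathcal D$ to $\ZZ^r$ by replacing negative coordinates by $0$ and coordinates larger than $T$ by $T$.

\subsection{Coherent sheaves}

For $d\in\mathcal D$ and $t\in\ZZ$, set
\[
\delta_i(t):=d(\langle i,t\rangle),\qquad g_i(t):=\sum_{0<s<t}\delta_i(s).
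\]
Define a table $\Phi(d)$, with rows $\Phi^j$, by
\begin{align*}
\Phi^0(a)&:=d(a)+\sum_ig_i(a_i),\\
\Phi^1(a)&:=\Phi^0(a)-d(T,\ldots,T)-\sum_i\sum_{t=1}^T\big(\delta_i(t)-\delta_i(t-1)\big)(a_i-t),
\end{align*}
and $\Phi^j:=0$ for $j\neq 0,1$. The map $\Phi$ is linear. It is injective, because $d(a)=\Phi^0(a)-\sum_i\Phi^0(a_ie_i)$ for $a\in Q$.

\begin{thm}\label{ThmSheaf}
For $d\in\mathcal D$, the following are equivalent:
\begin{enumerate}
\item $d$ is the array of a reduced system of $r$ flags;
\item $\Phi(d)$ is the cohomology table of a coherent sheaf on $X$.
\end{enumerate}
\end{thm}

\begin{proof}
That (2) implies (1) follows from Lemma \ref{LemFlags} with $q=0$, Remark \ref{RemH0} and Lemma \ref{LemSplit}.

Conversely, let $(V,V^i_t)$ be a reduced system with array $d$. Set $V^i_t:=0$ for $t<0$ and $V^i_t:=V$ for $t>T$. For each $i$ choose a decomposition $V=\bigoplus_{t=1}^TG^i_t$ with $V^i_t=\bigoplus_{s\leq t}G^i_s$. Then $\dim G^i_t=\delta_i(t)-\delta_i(t-1)$.

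Fix a $k$-point $p\in X$ and trivialize the fibers at $p$ of the bundles $\OO(e_i)$. Choose a line $\ell_i$ through $p$ in the direction of the $i$-th factor, so that $\OO(a)$ has degree $a_i$ on $\ell_i$. The bundle
\[
\VV_i:=\bigoplus_{t=1}^TG^i_t\otimes\OO_{\ell_i}(-t)
\]
has fiber $V$ at $p$. Let $\FF\subseteq\bigoplus_i\VV_i$ be the sheaf of tuples of sections that take the same value at $p$. There is an exact sequence
\begin{equation}\label{eqF}
0\to\bigoplus_i\VV_i(-p)\to\FF\to V\otimes k(p)\to 0.
\end{equation}
The values at $p$ of the global sections of $\VV_i(a_i)$ form the subspace $V^i_{a_i}$. The sections vanishing at $p$ form a space of dimension $\sum_{t<a_i}(a_i-t)\dim G^i_t=g_i(a_i)$. Hence $h^0(\FF(a))=\Phi^0(a)$ for all $a\in\ZZ^r$. By \eqref{eqF},
\[
\chi(\FF(a))=\dim V+\sum_{i,t}(a_i-t)\dim G^i_t.
\]
As the support of $\FF$ has dimension at most one, the table of $\FF$ is $\Phi(d)$.
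\end{proof}

\subsection{Vector bundles}

In this subsection $X=(\PP^1)^r$ and $r\geq 4$. We move the cohomology of the sheaf $\FF$ above into the rows $2$ and $3$ of the table of a vector bundle. We need the row $1$ to vanish in a large region, in order to apply Lemma \ref{LemFlags} with $q=2$.

We use Beilinson's theorem in the following form (see \cite{Be78}, and \cite{EES15} for products). Suppose that $H^j(\GG(-e_S))=0$ for all $S\subseteq[r]$ and all $j\neq q$. Then $\GG$ is isomorphic, in the derived category, to a complex whose term in cohomological degree $q-s$ is
\[
\bigoplus_{|S|=s}H^q(\GG(-e_S))\otimes\OO(-e_S).
\]

Let $d$ be the array of a reduced system, $\FF$ the sheaf constructed in Theorem \ref{ThmSheaf}, and $b:=(T+1,\ldots,T+1)$. By \eqref{eqF}, we have $H^0(\FF(-e_S))=0$ and $H^1(\FF(b-e_S))=0$ for all $S$. Applying Beilinson's theorem to $\FF$ and to $\FF(b)$, we get two complexes $\Pc$ and $\LL$, both isomorphic to $\FF$ in the derived category, with
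\begin{equation}\label{eqTerms}
\Pc^{1-s}=\bigoplus_{|S|=s}\OO(-e_S)^{\Phi^1(-e_S)},\qquad
\LL^{-s}=\bigoplus_{|S|=s}\OO(-b-e_S)^{\Phi^0(b-e_S)}.
\end{equation}
There are no higher Ext groups from a term of $\LL$ to a term of $\Pc$. The isomorphism between them is therefore given by a map of complexes $\LL\to\Pc$. Its cone $C$, with $C^j=\Pc^j\oplus\LL^{j+1}$, is a bounded exact complex of vector bundles. Hence
\[
\EE:=\ker(C^{-2}\to C^{-1})
\]
is a vector bundle.

Let $\Pc'\subseteq\Pc$ be the subcomplex of terms of degree $\geq -2$, and $\LL'\subseteq\LL$ the subcomplex of terms of degree $\geq -1$. The terms of $C$ of degree $\geq-2$ form the cone of $\LL'\to\Pc'$, which is thus isomorphic to $\EE[2]$. This gives an exact sequence of hypercohomology
\begin{equation}\label{eqLES}
\HH^{j-2}(\LL'(a))\to\HH^{j-2}(\Pc'(a))\to H^j(\EE(a))\to\HH^{j-1}(\LL'(a))\to\HH^{j-1}(\Pc'(a)).
\end{equation}

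For $a\in\ZZ^r$ set
\[
u=u(a):=\#\{i\ \vert\ a_i<0\},\qquad v=v(a):=\#\{i\ \vert\ a_i\leq T\},
\]
so that $u\leq v$. By the K\"unneth formula, the terms of $\Pc(a)$ have cohomology only in degree $u$, and those of $\LL(a)$ only in degree $v$. The hypercohomology of $\Pc(a)$ and of $\Pc'(a)$ is then computed by the single complex $H^u(\Pc^\bullet(a))$ and by its truncation, and likewise for $\LL$. It follows that:
\begin{itemize}
\item[(i)] $\HH^q(\Pc'(a))$ is zero for $q<u-2$, and maps isomorphically to $H^q(\FF(a))$ for $q>u-2$;
\item[(ii)] $\HH^q(\LL'(a))$ is zero for $q<v-1$, maps onto $H^q(\FF(a))$ for $q=v-1$, and maps isomorphically to it for $q>v-1$.
\end{itemize}

Write $P^q(a)$ and $L^q(a)$ for the dimensions of $\HH^q(\Pc'(a))$ and $\HH^q(\LL'(a))$. By (i) and (ii), all of them except $P^{u-2}(a)$ and $L^{v-1}(a)$ are zero or equal to $\Phi^q(a)$. These last two are then determined by the Euler characteristics of $\Pc'(a)$ and $\LL'(a)$, which are linear in $d$ by \eqref{eqTerms}. So $P^q(a)$ and $L^q(a)$ are given by explicit linear forms in $d$. We use these forms to define them for every $d\in\mathcal D$, and we define a table $\Psi(d)$ by
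\[
\Psi^j(a):=
\begin{cases}
P^{j-2}(a)&\mbox{if }j<v,\\
P^{v-2}(a)+L^{v-1}(a)-\Phi^{v-1}(a)&\mbox{if }j=v,\\
0&\mbox{if }j>v.
\end{cases}
\]
For every $d\in\mathcal D$ and every $a$ with non-negative coordinates, the definition gives
\begin{equation}\label{eqPsi}
\Psi^1(a)=0\ \mbox{ if }v(a)\geq 2,\qquad\Psi^2(a)=\Phi^0(a)\ \mbox{ if }v(a)\geq 3.
\end{equation}
In particular $\Psi^2=\Phi^0$ on $Q$, and the linear map $\Psi$ is injective.

\begin{thm}\label{ThmBundle}
Let $X=(\PP^1)^r$ with $r\geq 4$. For $d\in\mathcal D$, the following are equivalent:
\begin{enumerate}
\item $d$ is the array of a reduced system of $r$ flags;
\item $\Psi(d)$ is the cohomology table of a vector bundle on $X$;
\item there is a coherent sheaf $\GG$ on $X$ with $h^j(\GG(a))=\Psi^j(a)$ for $j=1,2$ and all $a\in\ZZ^r$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1) and let $\EE$ be as above. Since $v-1>u-2$, properties (i) and (ii) show that $\HH^q(\LL'(a))\to\HH^q(\Pc'(a))$ is bijective for $q>v-1$. For $q=v-1$ it is surjective, with target of dimension $\Phi^{v-1}(a)$. For $q<v-1$ its source is zero. By \eqref{eqLES}, $h^j(\EE(a))=\Psi^j(a)$ for all $j$ and $a$. This proves (2), and (2) clearly implies (3).

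Assume (3). Let $S\subseteq[r]$ have one or two elements, let $\pi_S:X\to(\PP^1)^S$ be the projection, and let $a\in Q$. For $t\gg 0$ we have $v(a+te_S)=r-|S|\geq 2$. Serre vanishing, the Leray spectral sequence and \eqref{eqPsi} give
\[
H^0\big((\PP^1)^S,R^1\pi_{S*}(\GG(a))\otimes\OO(t,\ldots,t)\big)=H^1(\GG(a+te_S))=0
\]
for all $t\gg 0$. Hence $R^1\pi_{S*}(\GG(a))=0$.

There is a dense open subset of $(\PP^1)^S$ over which $\GG$ is flat and all the higher direct images of the $\GG(a)$, $a\in Q$, are locally free. Over this open set, cohomology commutes with base change. Choose a $k$-point $z\in X$ that lies over these open sets for all $S$, and let $x_i$ be a linear form vanishing at $z_i$. Then $D_S$ is the fiber of $\pi_S$ through $z$, and both hypotheses of Lemma \ref{LemFlags} hold with $q=2$. Thus $\Psi^2=\Phi^0$ is, on $Q$, the array of a system of flags. Lemma \ref{LemSplit} now gives (1).
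\end{proof}

\section{The cone of cohomology tables}

In this section we show that four flags are enough to record any subspace arrangement. We then combine this with Section 3 and draw the consequences announced in the introduction.

Let $\mathcal R_n$ be the vector space of rational functions on the subsets of $[n]$ that vanish at $\emptyset$. Let $\Lambda_n(k)\subset\mathcal R_n$ be the cone of non-negative rational multiples of rank functions over $k$.

\subsection{From subspace arrangements to four flags}

Enumerate the pairs $(i,S)$ with $i\in S\subseteq[n]$ by an index $j=1,\ldots,m$, in such a way that the pairs with the same $S$ are consecutive. Write $i(j)$ for the first entry of the $j$-th pair. Set $T:=m+2$ and
\[
c_j=(c_{j1},c_{j2},c_{j3},c_{j4}):=(j+1,\ m+2-j,\ i(j),\ n+1-i(j)).
\]
All coordinates of $c_j$ lie between $1$ and $T-1$, and $c_{j1},c_{j2}\geq 2$. For $a\in\{1,\ldots,T\}^4$ let $J(a):=\{j\ \vert\ c_j\leq a\}$, for the componentwise order.

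For $\rho\in\mathcal R_n$ put $w(a):=\sum_{j\in J(a)}\rho(\{i(j)\})$ and
\[
d_\rho(a):=
\begin{cases}
w(a)+\rho([n])&\mbox{if }a_3=a_4=T,\\
w(a)&\mbox{if exactly one of $a_3,a_4$ equals }T,\\
w(a)-\rho\big(i(J(a))\big)&\mbox{if }a_3,a_4<T.
\end{cases}
\]
We set $d_\rho(a):=0$ if $a$ has a zero coordinate.

For $1\leq j_1\leq j_2\leq m$ and $1\leq i_1\leq i_2\leq n$ one has
\begin{equation}\label{eqRect}
J(j_2+1,\ m+2-j_1,\ i_2,\ n+1-i_1)=\{j\ \vert\ j_1\leq j\leq j_2,\ i_1\leq i(j)\leq i_2\}.
\end{equation}
Among these sets are each singleton, the set of all $j$ with a given $i(j)$, and the set of all $j$ with a given $S$. Using the last ones, $\rho(S)$ is recovered as a difference $d_\rho(a_1,a_2,n,T)-d_\rho(a_1,a_2,n,n)$. So the linear map $\rho\mapsto d_\rho$ is injective.

\begin{thm}\label{ThmFour}
A function $\rho\in\mathcal R_n$ is the rank function of $n$ subspaces over $k$ if and only if $d_\rho$ is the array of a reduced system of four flags over $k$.
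\end{thm}

\begin{proof}
Let $U_1,\ldots,U_n$ have rank function $\rho$, and set $V_0:=\sum_iU_i$. Let $A_j$ be a copy of $U_{i(j)}$ and $\varphi_j:A_j\to V_0$ the inclusion. Put
\[
V:=V_0\oplus\bigoplus_jA_j,\qquad A'_j:=\{\alpha+\varphi_j(\alpha)\ \vert\ \alpha\in A_j\}.
\]
Define $V^s_0:=0$, $V^s_T:=V$ and, for $0<t<T$,
\[
V^s_t:=V_0\oplus\bigoplus_{c_{js}\leq t}A_j\quad(s=1,2),\qquad
V^3_t:=\bigoplus_{c_{j3}\leq t}A_j,\qquad
V^4_t:=\bigoplus_{c_{j4}\leq t}A'_j.
\]
Let $a\in\{1,\ldots,T\}^4$, and let the sums below run over $j\in J(a)$. If $a_3=a_4=T$, then $V(a)=V_0\oplus\bigoplus A_j$. If exactly one of $a_3,a_4$ equals $T$, then $V(a)$ is $\bigoplus A_j$ or $\bigoplus A'_j$. If $a_3,a_4<T$, then
\begin{equation}\label{eqKer}
V(a)=\ker\Big(\sum\varphi_j:\bigoplus_{j\in J(a)}A_j\to V_0\Big).
\end{equation}
In each case $\dim V(a)=d_\rho(a)$.

Conversely, let $(V,V^s_t)$ be any reduced system with array $d_\rho$. Define
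\begin{align*}
V_0&:=V(1,1,T,T),&Z_j&:=V(c_{j1},c_{j2},T,T),\\
A_j&:=V(c_{j1},c_{j2},c_{j3},T),&A'_j&:=V(c_{j1},c_{j2},T,c_{j4}).
\end{align*}
The set $J(a)$ is empty for the first of these points and equals $\{j\}$ for the three others. So $\dim A_j=\dim A'_j=\rho(\{i(j)\})$ and $\dim Z_j=\dim V_0+\rho(\{i(j)\})$. Moreover $A_j\cap V_0=V(1,1,c_{j3},T)=0$, and likewise $A'_j\cap V_0=0$. Therefore
\[
Z_j=V_0\oplus A_j=V_0\oplus A'_j,
\]
and $A'_j$ is the graph of a linear map $\varphi_j:A_j\to V_0$.

The space $V^1_j$ contains $V_0$ and all the $Z_{j'}$ with $j'<j$. On the other hand $Z_j\cap V^1_j=V(j,c_{j2},T,T)$ equals $V_0$, because $J(j,c_{j2},T,T)$ is empty. It follows that the sum $V_0+\sum_jA_j$ is direct.

Let $a\in\{1,\ldots,T\}^4$ with $a_3,a_4<T$. The space $V(a_1,a_2,a_3,T)$ contains the $A_j$ with $j\in J(a_1,a_2,a_3,T)$. By counting dimensions, it is their direct sum. In the same way, $V(a_1,a_2,T,a_4)$ is the direct sum of the $A'_j$ with $j\in J(a_1,a_2,T,a_4)$. Intersecting these two spaces gives \eqref{eqKer} again. Comparing with the value of $d_\rho(a)$, we obtain
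\[
\dim\sum_{j\in J(a)}\varphi_j(A_j)=\rho\big(i(J(a))\big).
\]

We apply this to the three kinds of sets listed after \eqref{eqRect}. The singletons show that $\varphi_j(A_j)$ has dimension $\rho(\{i(j)\})$. The sets with a given $i(j)=i$ show that the sum of the corresponding spaces $\varphi_j(A_j)$ has this same dimension. These spaces are thus all equal to one subspace $U_i\subseteq V_0$. The sets with a given $S$ finally show that $\dim\sum_{i\in S}U_i=\rho(S)$.
\end{proof}

For $r>4$ we extend $d_\rho$ to $\{0,\ldots,T\}^r$ by ignoring $a_5,\ldots,a_r$ when they are all positive, and by $0$ otherwise. Theorem \ref{ThmFour} then holds with $r$ flags. In one direction, add flags with $V^s_0=0$ and $V^s_1=V$. In the other, keep only the first four.

\subsection{Universality and undecidability}

We can now state the main result.

\begin{thm}\label{ThmMain}
Let $X$ be a product of $r\geq 4$ projective spaces over a field $k$, and let $n\geq 1$. Set $\Gamma(\rho):=\Phi(d_\rho)$ and $\Gamma_\vb(\rho):=\Psi(d_\rho)$ for $\rho\in\mathcal R_n$. These maps are linear, injective and independent of $k$, and they have the following properties.
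\begin{enumerate}
\item $\Gamma(\rho)\in\Cc(X)$ if and only if $\rho\in\Lambda_n(k)$.
\item If $X=(\PP^1)^r$, then $\Gamma_\vb(\rho)\in\Cc_\vb(X)$ if and only if $\rho\in\Lambda_n(k)$.
\item If $k$ is infinite, no multiple is needed: $\Gamma(\rho)$ is the table of a coherent sheaf if and only if $\rho$ is a rank function over $k$. On $(\PP^1)^r$, the same holds for $\Gamma_\vb(\rho)$ and vector bundles.
\end{enumerate}
\end{thm}

\begin{proof}
Part (3) is the combination of Theorem \ref{ThmFour} with Theorems \ref{ThmSheaf} and \ref{ThmBundle}. Applied to the multiples of $\rho$, it gives (1) and (2) for an infinite field.

It remains to see that the three cones do not change when $k$ is replaced by its algebraic closure $\bar k$. Extension of scalars preserves tables and rank functions. Conversely, a sheaf, a bundle or an arrangement over $\bar k$ is defined over a finite extension $k'$ of $k$. Restriction of scalars from $k'$ to $k$ multiplies its table, or its rank function, by $[k':k]$.
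\end{proof}

\begin{rem}\label{RemLC}
Condition (3) of Theorem \ref{ThmBundle} involves only two local cohomology modules. So let $X=(\PP^1)^4$ and let $k$ be infinite. Then $\rho$ is a rank function if and only if the rows $1$ and $2$ of $\Gamma_\vb(\rho)$ are the Hilbert functions of $H^2_B(M)$ and $H^3_B(M)$, for some finitely generated graded $R$-module $M$. The consequences below thus also hold for the cone of Hilbert functions of this pair of modules.
\end{rem}

\begin{rem}
Theorem \ref{ThmSheaf} uses little about $X$. It needs globally generated line bundles $L_1,\ldots,L_r$ and smooth rational curves $\ell_1,\ldots,\ell_r$ through a common $k$-point, with $L_i$ of degree $1$ on $\ell_i$ and of degree $0$ on the other curves. Hence, over an algebraically closed field, Theorem \ref{ThmMain} (1) also holds on every flag variety $G/P$ of Picard number at least four, for the tables indexed by the Picard group.
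\end{rem}

A matroid on $[n]$ with rank function $\rho$ is \textsl{multilinear} over $k$ if $c\rho$ is the rank function of $n$ subspaces over $k$ for some integer $c\geq 1$. This means exactly that $\rho\in\Lambda_n(k)$. K\"uhne and Yashfe \cite{KY22} proved that, for any field $k$, no algorithm decides whether a given matroid is multilinear over $k$.

The tables $\Phi(d)$ and $\Psi(d)$ are described by the finite datum $d$, from which each entry can be computed, and $d_\rho$ is computable from $\rho$. Theorem \ref{ThmMain} therefore gives the following.

\begin{cor}\label{CorUndec}
Fix a field $k$ and a product $X$ of at least four projective spaces over $k$. No algorithm decides, given $d$, whether $\Phi(d)\in\Cc(X)$. If $X=(\PP^1)^r$, no algorithm decides whether $\Psi(d)\in\Cc_\vb(X)$.
\end{cor}

Notice that, for $k$ algebraically closed, the existence of a system of flags with a given array is decidable by elimination theory. So the least multiple needed to realize a table $\Phi(d)$ or $\Psi(d)$ of the cone is not bounded by any computable function of $d$.

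\subsection{Example: the Fano configuration}

The cone of tables of vector bundles on $\PP^n$ is the same over all fields. The classical Fano and non-Fano matroids show that this fails for products.

Both matroids have rank $3$ on seven elements, which we name $1$, $2$, $3$, $12$, $13$, $23$ and $123$. Both have the six lines $\{i,j,ij\}$ and $\{ij,l,123\}$, where $\{i,j,l\}=\{1,2,3\}$. The Fano matroid has the seventh line $\{12,13,23\}$. Call their rank functions $\rho_F$ and $\rho_N$.

Suppose that subspaces have rank function $c\rho_F$ or $c\rho_N$. Their sum is $U_1\oplus U_2\oplus U_3$, and $U_{123}$ projects isomorphically to each summand. We may then identify this sum with $W^3$, where $\dim W=c$, in such a way that $U_{123}$ is the diagonal. The six lines force
\[
U_{12}=(U_1+U_2)\cap(U_3+U_{123})=\{(w,w,0)\ \vert\ w\in W\},
\]
and similarly for $U_{13}$ and $U_{23}$. The sum of these three spaces has dimension $2c$ in characteristic $2$, and $3c$ otherwise. Conversely, these formulas with $c=1$ realize $\rho_F$ in the first case and $\rho_N$ in the second. Theorem \ref{ThmMain} gives:

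\begin{cor}\label{CorChar}
Let $X$ be a product of at least four projective spaces over $k$. Then $\Gamma(\rho_F)\in\Cc(X)$ if and only if $k$ has characteristic $2$, and $\Gamma(\rho_N)\in\Cc(X)$ if and only if it does not. On $(\PP^1)^r$ the same holds for $\Gamma_\vb$ and $\Cc_\vb(X)$.
\end{cor}

\subsection{A section that is not semialgebraic}\label{secSemialg}

Undecidability does not exclude that each finite dimensional section of the cone be polyhedral. In this last part we rule this out, using an infinite family of sharp inequalities for commuting operators.

\begin{lem}\label{LemComm}
Let $x$ and $y$ be commuting endomorphisms of a vector space $W$ of finite dimension $w$, with $\ker x\subseteq\ker y$. Set $\kappa:=\dim\ker x$ and $\mu:=\dim W/(xW+yW)$. Then, for all $N\geq 1$,
\begin{equation}\label{eqComm}
w\geq N\kappa-\binom N2\mu .
\end{equation}
For $W=k[x,y]/(x,y)^h$ one has $(w,\kappa,\mu)=(\binom{h+1}2,h,1)$, and equality holds for $N=h$ and $N=h+1$.
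\end{lem}

\begin{proof}
Set $W_s:=x^sW/x^{s+1}W$, so that $\dim W_0=\kappa$. Multiplication by $x$ gives surjections $W_s\to W_{s+1}$ that commute with $y$. In particular, the cokernel of $y$ on $W_s$ has dimension at most $\mu$, and so does its kernel.

The kernel of $W_s\to W_{s+1}$ is the image of $x^sW\cap\ker x$, which is killed by $y$. Hence $\dim W_{s+1}\geq\dim W_s-\mu$, and $\dim W_s\geq\kappa-s\mu$. Summing over $0\leq s<N$ gives \eqref{eqComm}. For $W=k[x,y]/(x,y)^h$, both kernels are the socle, and the difference between the two sides of \eqref{eqComm} is $(h-N)(h-N+1)/2$.
\end{proof}

\begin{thm}\label{ThmSemialg}
Let $X$ be a product of at least four projective spaces over any field. The real convex cone spanned by $\Cc(X)$ meets a finite dimensional rational subspace in a set that is not semialgebraic. On $(\PP^1)^r$ the same holds for $\Cc_\vb(X)$.
\end{thm}

\begin{proof}
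Consider fourteen subspaces, named
\[
A_1,\ A_2,\ A_3,\qquad G_{ij}(g)\ \ (1\leq i<j\leq 3,\ g\in\{1,x,y\}),\qquad G_{13}(z),\qquad K,
\]
and impose the following conditions.
\begin{enumerate}
\item All of them except $K$ have the same dimension $w$, and the sum $A_1+A_2+A_3$ is direct.
\item Each $G_{ij}(g)$, including $G_{13}(z)$, is a complement of $A_j$ in $A_i+A_j$. Each $G_{ij}(1)$ is also a complement of $A_i$.
\item For $g\in\{1,x,y\}$, $G_{13}(g)$ lies in $G_{12}(g)+G_{23}(1)$ and in $G_{12}(1)+G_{23}(g)$.
\item $G_{13}(z)$ lies in $G_{12}(x)+G_{23}(y)$ and in $G_{12}(y)+G_{23}(x)$.
\item $K=A_1\cap G_{12}(x)$ and $K\subseteq G_{12}(y)$.
\end{enumerate}
These conditions amount to homogeneous linear equations on the rank function. They define a rational subspace $\mathcal S\subset\mathcal R_{14}$.

By (2), each $G_{ij}(g)$ has the form $\{\alpha-f(\alpha)\ \vert\ \alpha\in A_i\}$ for a linear map $f:A_i\to A_j$, which is bijective when $g=1$. If $G_{12}$ and $G_{23}$ correspond to $f$ and $f'$, then $(G_{12}+G_{23})\cap(A_1+A_3)$ corresponds to $f'f$. Use $G_{12}(1)$ and $G_{23}(1)$ to identify the three $A_i$ with one space $W$. By (3), the $G_{ij}(x)$ then define a single endomorphism $x$ of $W$, and the $G_{ij}(y)$ a single endomorphism $y$. Condition (4) gives $xy=yx$, and (5) gives $K=\ker x\subseteq\ker y$. Conversely, every pair $(x,y)$ as in Lemma \ref{LemComm} arises in this way. The numbers
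\[
w=\dim A_1,\qquad\kappa=\dim K,\qquad\mu=2w-\dim\big(A_1+G_{12}(x)+G_{12}(y)\big)
\]
are linear forms in the rank function.

A point of the real cone spanned by $\Cc(X)$ lies in the cone spanned by finitely many tables. The intersection of such a cone with a rational subspace is spanned by rational points. So Theorem \ref{ThmMain} shows that the section of the real cone by the real span of $\Gamma(\mathcal S)$ is the image under $\Gamma$ of the real cone spanned by $\Lambda_{14}(k)\cap\mathcal S$.

Map this last cone to three-space by $(w,\kappa,\mu)$ and intersect with the plane $\mu=1$. By Lemma \ref{LemComm}, the resulting convex set satisfies all the inequalities \eqref{eqComm} and contains the points $(w,\kappa)=(\binom{h+1}2,h)$ for $h\geq 1$. Its boundary therefore contains a segment of the line $w=N\kappa-\binom N2$ for every $N\geq 2$. The boundary of a semialgebraic subset of the plane lies on an algebraic curve, which contains only finitely many lines. Hence this convex set is not semialgebraic, and by the Tarski-Seidenberg theorem neither is the section. The proof for $\Cc_\vb(X)$ is the same, with $\Gamma_\vb$.
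\end{proof}

The number four is the limit of this approach. The arrays of at most three complex flags have a purely combinatorial description (see \cite{SSV97,EL00,BV08}), so the sections of Theorem \ref{ThmSheaf} show none of the above behavior for $r\leq 3$. We close with the remaining cases.

\begin{ques}\label{QuesTwo}
Let $X$ be a product of two or three projective spaces. Is membership in $\Cc_\vb(X)$ decidable? Is this cone independent of the field?
\end{ques}

\end{document}
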